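\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HS}{{\cal H}_{\rm S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The low density limit for a test particle in a Bose gas,\\ uniformly in time and with the optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$-level test particle scatters the particles of a free Bose gas of small fugacity $\xi$. For times of order $1/\xi$ it is described by the quantum Poisson equation $dU_t=dN_t(S-1)U_t$. We prove that the resulting reduced dynamics and time-ordered correlators of the test particle are accurate to $O(\xi+\xi^2t)$. If the limiting semigroup is relaxing, they are accurate to $O(\xi)$ on the whole time axis. Neither weak coupling nor the rotating wave approximation is assumed. For a gas in equilibrium the interaction may have bound states. For a general quasifree state we impose a non-binding condition, which admits repulsion of any strength. No semigroup gives a uniform error $o(\xi)$. An example shows that, out of equilibrium and without the non-binding condition, uniform convergence can fail even if the one-particle $T$ matrix exists at all energies.
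\end{abstract}

\section{INTRODUCTION}

A quantum system placed in a gas changes its state through collisions. The exact dynamics is rarely solvable, so it is studied in limiting regimes. In the low density limit the interaction is kept fixed, the fugacity $\xi$ tends to zero, and time is measured in units of $1/\xi$.

D\"umcke~\cite{D} proved that, under suitable conditions and on a short interval of rescaled time, the reduced dynamics converges to a Markovian semigroup. Accardi and Lu~\cite{AL}, and Rudnicki, Alicki and Sadowski~\cite{RAS}, obtained quantum stochastic equations for the limits of matrix elements in collective vectors. The white noise approach is due to Accardi, Pechen and Volovich~\cite{APV}. Our starting point is the work of Pechen~\cite{P}. There the time-ordered correlators in each term of the iterated series are shown to converge, for a general quasifree state, and the limit is expressed by the equation
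\begin{equation}\label{qsde}
dU_t=dN_t(S-1)U_t .
\end{equation}
Here $S$ is the one-particle scattering matrix and $N_t$ is the quantum Poisson process. Reviews are given in~\cite{P2,FSP}.

These results concern a fixed value of $\xi t$. They do not say for how long~(\ref{qsde}) describes a gas of given density. In the weak coupling limit the corresponding question has an answer: Davies' theorem~\cite{Da} has been made uniform in time, see Merkli~\cite{M} and the references there. That theory is perturbative in the coupling. In the present problem the coupling is not small. Moreover, at times of order $\xi^{-2}$ two gas particles meet at the test particle, and they may be captured.

We prove that, if the limiting generator $\cL$ is relaxing, the exact reduced dynamics ${\cal E}_t$ satisfies
\begin{equation}\label{intro}
c\,\xi\le\sup_{t\ge0}\bigl\|{\cal E}_t-e^{t(i[H_{\rm S},\cdot]+\xi\cL)}\bigr\|\le C\xi
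\end{equation}
for small $\xi$. The upper bound extends to all time-ordered correlators of the test particle. The gas correlations need only decay as $|t|^{-p}$ with some $p>1$, so the decay $|t|^{-3/2}$ of a three-dimensional gas is included. We treat an equilibrium gas with an interaction that may bind, and a general quasifree state with a non-binding interaction. For a general state and a general interaction we show that the upper bound is false.

The proof does not sum the iterated series. We show that the gas stays dilute near the test particle for all times. We then derive, at positive density, a quantitative form of the normal ordering and of the factorization property found in~\cite{P} for the limit. Several known tools are used: the Yang--Feldman equation~\cite{YF}; noncommutative $L^p$ norms relative to a Gibbs state~\cite{AM}; integral quadratic constraints from control theory~\cite{MR} (see~\cite{PUJ} for quantum stability criteria); the localization method for Wiener-type lemmas~\cite{JS}; and averaging over Bohr frequencies~\cite{Da}.

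The paper is organized as follows. Section~2 contains the model and the main theorem. Section~3 treats the one-particle problem. The local density is bounded in section~4, and the factorization property is proved in section~5. The main theorem is deduced in section~6. Section~7 contains the lower bound and the counterexample. A lemma on Volterra equations is proved in the Appendix.

\section{THE MODEL AND THE MAIN THEOREM}

The test particle has a finite-dimensional Hilbert space $\HS$ and a Hamiltonian with spectral decomposition $H_{\rm S}=\sum_\varepsilon\varepsilon Q_\varepsilon$. We write $\cL_{\rm S}=i[H_{\rm S},\cdot]$ and $Y(\tau)=e^{i\tau H_{\rm S}}Ye^{-i\tau H_{\rm S}}$. The one-particle space of the gas is ${\cal H}=L^2(\mathbb R^d)$, possibly with finitely many internal components. The Hamiltonian $H_1$ and the bounded operator $L\ge0$ are multiplication operators in $\cal H$. Put $S_t=e^{itH_1}$ and $P_E=\delta(H_1-E)$.

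The gas starts in the gauge invariant quasifree state
\[
\varphi(A^*(f)A(f'))=\la f',nf\ra,\qquad n=\frac{\xi L}{1-\xi L},\qquad 0<\xi<\|L\|^{-1}.
\]
The partial expectation is also denoted by $\varphi$. The interaction is
\[
H_{\rm int}=\sum_{i,j=1}^rD_{ij}\otimes A^*(g_i)A(g_j),
\]
where $D=(D_{ij})$ is self-adjoint in $\HS\otimes\mathbb C^r$. The interaction of~\cite{P} has $r=2$, zero diagonal entries and $[H_{\rm S},D]=0$. We regard the form-factors as a map $g:\mathbb C^r\to{\cal H}$ and omit identity factors in tensor products. The symbol $\tr$ means the partial trace over $\mathbb C^r$.

We use the Araki--Woods representation $A(f)=a_1(\sqrt{1+n}f)+a_2^*(\overline{\sqrt nf})$ in the Fock space over ${\cal H}\oplus{\cal H}$. Let $A_u$ be the column with entries $A(S_ug_j)$. The dynamics is given by
\[
i\partial_tU(t)=(H_{\rm S}+A_t^*DA_t)U(t),\qquad U(0)=1,\qquad j_t(B)=U(t)^*BU(t).
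\]
We recall the standard properties of such quadratic Hamiltonians. The Dyson series converges on finite-particle vectors over time intervals of a fixed length and defines a unitary propagator. By Gronwall's inequality this propagator is bounded, locally in time, in each norm $\|({\cal N}+1)^k\cdot\|$, where $\cal N$ is the Fock number operator. By Duhamel's formula it depends continuously on the vectors which enter $A_t$. All computations below take place on $\bigcap_k{\rm Dom}\,{\cal N}^k$.

Let $G(t)=g^*S_{-t}g$ and $G_L(t)=g^*S_{-t}Lg$. Our first assumption is the following.

\medskip\noindent
{\bf (H1)} $\|G(t)\|+\|G_L(t)\|\le Cw(t)$, where $w(t)=(1+|t|)^{-p}$ and $p>1$.

\medskip\noindent
Note that $w*w\le Cw$. The matrices $J(E)=g^*P_Eg$ and $J_L(E)=g^*P_ELg$ are continuous and integrable. With $h_0=H_{\rm S}+H_1$ put
\begin{align*}
F(z)&=g^*(z-H_1)^{-1}g=-i\int_0^\infty e^{izt}G(t)\,dt,\\
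R(z)&=g^*(z-h_0)^{-1}g=\sum_\varepsilon Q_\varepsilon F(z-\varepsilon).
\end{align*}
These functions extend continuously to ${\rm Im}\,z\ge0$ and vanish at infinity. On the real axis $F-F^*=-2\pi iJ$. The second assumption is the existence of the one-particle $T$ matrix. In~\cite{P} this is assumed at all real energies. We need it only on the spectrum.

\medskip\noindent
{\bf (H2)} $1-DR(E)$ is invertible for every $E\in\sigma(h_0)$.

\medskip\noindent
We consider two cases.

\medskip\noindent
{\bf (E)} {\it Equilibrium gas.} $H_1\ge0$, $L=e^{-\beta H_1}$ with $\beta>0$, and $e^{\beta H_1/2}g_j\in{\cal H}$ for all $j$.

\medskip\noindent
{\bf (N)} {\it Non-binding interaction.} There are numbers $d_-\le0\le d_+$ with $d_-\le D\le d_+$ such that $1-d'F(E)$ is invertible for every real $E$ and every Hermitian $r\times r$ matrix $d'$ with $d_-\le d'\le d_+$.

\medskip
For $E\in\sigma(H_1)$ and a Bohr frequency $\alpha$ put
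\[
{\sf t}_\alpha(E)=\sum_\varepsilon Q_{\varepsilon+\alpha}D(1-R(E+\varepsilon)D)^{-1}Q_\varepsilon ,
\]
where $Q_\varepsilon=0$ for $\varepsilon\notin\sigma(H_{\rm S})$. The drift and the limiting generator are
\begin{align}
\Gamma&=i\int\tr\bigl(J_L(E){\sf t}_0(E)\bigr)dE,\nonumber\\
\cL(X)&=-\Gamma^*X-X\Gamma+2\pi\sum_\alpha\int\tr\bigl(J_L(E)\,{\sf t}_\alpha(E)^*XJ(E-\alpha)\,{\sf t}_\alpha(E)\bigr)dE.\label{gen}
\end{align}
Set $T_t=e^{t(\cL_{\rm S}+\xi\cL)}$. We call $\cL$ {\it relaxing} if $e^{t\cL}X$ tends to a multiple of the identity for every $X$ as $t\to\infty$.

\begin{theorem}\label{main}
Assume (H1), (H2) and one of (E), (N). The following bounds hold with constants independent of $\xi$, of the times and of the observables.

(i) For all $t\ge0$ and $X\in B(\HS)$,
\[
\|\varphi(j_t(X))-T_t(X)\|\le C\xi\|X\|+C\xi^2\int_0^t\|T_s(X)\|\,ds .
\]

(ii) Let $0\le t_1\le\dots\le t_m$ and let $X_k,Y_k$ be contractions in $\HS$. The correlator
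\begin{equation}\label{corr}
\varphi\bigl(j_{t_1}(X_1)\cdots j_{t_m}(X_m)\,j_{t_m}(Y_m)\cdots j_{t_1}(Y_1)\bigr)
\end{equation}
differs in norm from
\begin{equation}\label{reg}
T_{t_1}\bigl(X_1T_{t_2-t_1}(X_2\cdots T_{t_m-t_{m-1}}(X_mY_m)\cdots Y_2)Y_1\bigr)
\end{equation}
by at most $C_m(\xi+\xi^2t_m)$. If $\cL$ is relaxing, the difference is at most $C_m\xi$.
\end{theorem}

\begin{remark}\rm
If $[H_{\rm S},D]=0$, only $\alpha=0$ occurs and $S=1-2\pi i\int P_Eg\,{\sf t}_0(E)g^*P_E\,dE$. In the causal state $\varphi_L$ of~\cite{P} one has $\varphi_L(dN_t(S^*XS-X))=\cL(X)dt$. Thus, apart from the free rotation, (\ref{reg}) is the correlator given by~(\ref{qsde}) at the times $\xi t_k$. For general $H_{\rm S}$, (\ref{gen}) is the usual low density generator~\cite{D,P2}.
\end{remark}

\begin{remark}\rm
For $H_1=k^2$, $d\ge3$, Schwartz form-factors and $L$ with bounded derivatives, (H1) holds with $p=d/2$. Suppose also that $J(E)$ is positive definite for $E>0$. If $v=d'F(E)v$ with $d'$ Hermitian, then $\la v,F(E)v\ra$ is real, so $v=0$ when $E>0$. Hence for $H_{\rm S}=0$, (H2) excludes at most finitely many values of a coupling constant in front of $D$. Since $F(0)\le F(E)\le0$ for $E\le0$, condition (N) holds whenever $D>-\|F(0)\|^{-1}$. This includes every $D\ge0$. For any form-factors satisfying (H1), condition (N) holds if $\|D\|\sup_E\|F(E)\|<1$.
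\end{remark}

\begin{remark}\rm
Apply (i) to $\HS\otimes\mathbb C^2$ with the interaction $D\otimes|1\ra\la1|$ and the observable $1\otimes|0\ra\la1|$. If $e^{-t\Gamma}\to0$, we get
$\sup_t\|\varphi(e^{itH_{\rm S}}U(t))-e^{-\xi t\Gamma}\|\le C\xi$. This is a uniform version of the formula $\varphi_L(U_t)=e^{-\Gamma t}$ of~\cite{P}.
\end{remark}

Both dynamics are contractive (see Lemma~\ref{lgen}), so it is enough to consider small $\xi$.

\section{ONE-PARTICLE SCATTERING AND THE LIMITING GENERATOR}

In this section we damp the bound states artificially, so that the one-particle propagator decays. We then check that the damping does not change the generator. Let $V=gDg^*$ and $h=h_0+V$. Let $\Pi$ be the spectral projection of $h$ for $\mathbb R\setminus\sigma(h_0)$.

\begin{lemma}\label{one}
One can add finitely many form-factors, extending $D$ by zero, so that $\Pi=g\Lambda g^*$ with $\Lambda\ge0$ and $\Lambda G(0)\Lambda=\Lambda$. This preserves (H1), (H2) and (E). With $\tilde D=D-i\Lambda$ and $\tilde h=h-i\Pi$,
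\[
\|g^*e^{-it\tilde h}g\|\le Cw(t),\qquad t\ge0 .
\]
\end{lemma}
{\bf Proof.} Outside $\sigma(h_0)$ the spectrum of $h$ is discrete. At each eigenvalue $\lambda$ there, $1-DR(\lambda)$ is singular and the eigenvectors have the form $(\lambda-h_0)^{-1}gv$. The real singular points form a compact set disjoint from $\sigma(h_0)$. Hence $\Pi$ has finite rank.

The components of the eigenvectors are combinations of vectors $\theta(H_1)g_j$, where $\theta(E)=(\lambda-\varepsilon-E)^{-1}$ on $\sigma(H_1)$. After a smooth cutoff near its pole, $\theta$ is the Fourier transform of a bounded, rapidly decreasing function. Adding these vectors therefore preserves (H1) and (E). It preserves (H2) because the new matrix $1-DR$ is block triangular. Write an orthonormal basis of ${\rm Ran}\,\Pi$ as $gv_k$ and put $\Lambda=\sum|v_k\ra\la v_k|$.

Suppose that ${\rm Im}\,z\ge0$, $y=R(z)v$ and $v=\tilde Dy$. The first relation gives ${\rm Im}\la y,v\ra\ge0$ and the second gives ${\rm Im}\la y,v\ra=-\la y,\Lambda y\ra$. Hence $\Lambda y=0$ and $v=DR(z)v$. If $z\in\sigma(h_0)$, then $v=0$ by (H2). Otherwise $\psi=(z-h_0)^{-1}gv$ satisfies $h\psi=z\psi$ and $\Pi\psi=g\Lambda y=0$. Then $\psi=0$ and again $v=0$.

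Thus $(1-R(z)\tilde D)^{-1}$ is bounded and analytic in the upper half-plane. By the Paley--Wiener theorem, the Volterra equation with kernel $g^*e^{-ith_0}g$ and constant coefficient $\tilde D$ satisfies the hypothesis of Lemma~\ref{volt} of the Appendix. By Duhamel's formula $g^*e^{-it\tilde h}g$ solves this equation with source $g^*e^{-ith_0}g$. The decay follows. $\Box$

\medskip
From now on $g$ is the enlarged family. Nothing is added if $\Pi=0$. For $\tau\ge0$ put
\[
\ell(\tau)=-ig^*e^{-i\tau\tilde h}g\,e^{i\tau H_{\rm S}},\qquad\kappa(\tau)=\ell(\tau)\tilde D(-\tau).
\]
Both are $O(w(\tau))$, and Duhamel's formula gives
\begin{equation}\label{ell}
\ell(\tau)=-iG(\tau)-i\int_0^\tau\kappa(s)G(\tau-s)\,ds .
\end{equation}
Define
\begin{equation}\label{Om}
\Omega(E)=1+\int_0^\infty\kappa(\tau)e^{i\tau E}d\tau=\sum_\varepsilon(1-R(E+\varepsilon)\tilde D)^{-1}Q_\varepsilon .
\end{equation}
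For $Z\in B(\HS\otimes\mathbb C^r)$ and $X\in B(\HS)$ let
\[
\la Z\ra_L=\int\tr\bigl(J_L(E)\Omega(E)^*Z\Omega(E)\bigr)dE,\qquad{\cal M}(X)=\la i[D,X]\ra_L .
\]

\begin{lemma}\label{lgen}
The map $\cL$ commutes with $\cL_{\rm S}$ and generates a unital completely positive semigroup. There is a linear map $\Theta$ with ${\cal M}-\cL=\cL_{\rm S}\Theta-\Theta\cL_{\rm S}$.
\end{lemma}
{\bf Proof.} By Duhamel's formula,
$\int\Omega(E)g^*P_E\,dE=\lim_{\tau\to\infty}g^*e^{-i\tau\tilde h}e^{i\tau h_0}$.
We have $\Lambda g^*=\Lambda g^*\Pi$ and $\|\Pi e^{-i\tau\tilde h}\|\le e^{-\tau}$. So $\Lambda$ annihilates this limit, which means that $\Lambda\Omega(E)J(E)=0$.

Since $J_L\le\|L\|J$, we may therefore replace $\tilde D$ by $D$ in~(\ref{Om}) on the range of $J_L(E)$. On this range
\[
D\Omega(E)=\sum_\alpha{\sf t}_\alpha(E),\qquad\Omega(E)=1+\sum_\alpha F(E-\alpha){\sf t}_\alpha(E).
\]
Insert these formulas in $\cal M$ and take the mean of $e^{-s\cL_{\rm S}}{\cal M}e^{s\cL_{\rm S}}$ over $s\in\mathbb R$. Only the terms with equal frequencies on the two sides of $X$ remain. Since $i(F-F^*)=2\pi J$, their sum is~(\ref{gen}).

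The map $\cL_{\rm S}$ is diagonalizable, and we have shown that $\cL$ is the block diagonal part of $\cal M$ with respect to its eigenspaces. This gives the commutation and the map $\Theta$. Finally, ${\cal M}(1)=0$ implies $\cL(1)=0$, and the last term of~(\ref{gen}) is completely positive. $\Box$

\section{THE DENSITY OF THE GAS NEAR THE TEST PARTICLE}

In this section we show that an annihilation operator contributes a factor $\sqrt\xi$, however long the interaction has acted.

To treat several times at once we allow {\it kicks}. Fix $0=t_0<t_1<\dots<t_m$ and unitaries $u_1,\dots,u_m$ in $\HS$, and let the propagator jump by $U(t_k)=u_kU(t_k-0)$. In sections~4--6, $j_t$ is the evolution with kicks and $t_*$ is the largest $t_k\le t$. Constants may depend on $m$, but not on $t_k$, $u_k$ or $\xi$. The map $j_t$ acts on matrices and columns entrywise. We fix $\Psi=\psi\otimes{\rm vacuum}$, where $\psi\in\HS$ is any unit vector.

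The matrix of commutators of $A_u$ with $A_s^*$ is $G(u-s)$, and the kicks commute with $A_u$. Hence
\begin{equation}\label{yf}
j_t(A_u)=A_u-i\int_0^tG(u-s)\,j_s(D)\,j_s(A_s)\,ds .
\end{equation}

\begin{definition}
A word of degree $k$ is a product, in any order and at any times, of operators $j_t(Y)$ with $Y\in B(\HS)$, $\|Y\|\le1$, and of exactly $k$ operators $j_t(A(S_ug_i))$ with $u\in\mathbb R$. Its length is the total number of factors.
\end{definition}
Only words of length bounded in terms of $m$ and $p$ will occur.

\begin{theorem}\label{dilute}
Let $W$ be a word of degree $k$, where $k$ is arbitrary in case (E) and $k\le1$ in case (N). Then $\|W\Psi\|\le C\xi^{k/2}$ for $\xi\le\xi_0$. The constants $C$ and $\xi_0>0$ depend on $W$ only through its length.
\end{theorem}

For case (N) we need a stability property of equation~(\ref{yf}).

\begin{lemma}\label{stab}
Assume (H1) and (N). Then $1-DR(E)$ is invertible for all real $E$, so $\Pi=0$. Let $\cal X$ be a Hilbert space and let $B(s)$ be a strongly measurable family of self-adjoint operators in $\mathbb C^r\otimes{\cal X}$ with $d_-\le B(s)\le d_+$. The solution of
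\begin{equation}\label{V}
x(t)=f(t)-i\int_0^tG(t-s)B(s)x(s)\,ds
\end{equation}
is $x(t)=f(t)+\int_0^tK(t,u)f(u)\,du$, where $\|K(t,u)\|\le Cw(t-u)$ uniformly in $B$ and $\cal X$.
\end{lemma}
{\bf Proof.} Put $d_0=(d_++d_-)/2$, $d_1=(d_+-d_-)/2$ and
\[
q(v,y)=\|v-d_0y\|^2-d_1^2\|y\|^2-\lambda\,{\rm Im}\la v,y\ra .
\]
Then $q(B(s)y,y)\le0$. We claim that for some $\lambda,c>0$
\begin{equation}\label{iqc}
q(v,F(E)v)\ge c\|v\|^2\qquad(E\in\mathbb R,\ v\in\mathbb C^r).
\end{equation}
Let $\|v\|=1$, $E\in\mathbb R\cup\{\infty\}$ and $y=F(E)v$. Always $-{\rm Im}\la v,y\ra\ge0$. Suppose that it vanishes and that $\|v-d_0y\|\le d_1\|y\|$. Then $y\neq0$ and $\la y,v-d_0y\ra$ is real. So some Hermitian reflection, multiplied by a number in $[0,d_1]$, maps $y$ to $v-d_0y$. This gives $v=d'F(E)v$ with $d_-\le d'\le d_+$, contrary to (N). Thus the first two terms of $q$ have a positive sum wherever the third vanishes. Compactness gives~(\ref{iqc}) for large $\lambda$.

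Being a matrix inequality, (\ref{iqc}) extends to $\mathbb C^r\otimes{\cal X}$. Applying it to each $Q_\varepsilon v$ gives $q(v,R(E)v)\ge c\|v\|^2$. Since $q(Dy,y)\le0$, the first assertion follows.

Now let $x$ solve~(\ref{V}) on $[0,T]$. Put $v=Bx$ there and $v=0$ elsewhere, and let $y(t)=-i\int_{-\infty}^tG(t-s)v(s)\,ds$. Then $\|y\|_2\le C\|v\|_2$. Outside $[0,T]$ we have $q(v,y)=d_-d_+\|y\|^2\le0$. Inside we have $q(v,y+f)\le0$. By Plancherel's theorem and~(\ref{iqc}),
\[
c\|v\|_2^2\le\int_{\mathbb R} q(v,y)\,dt\le C\|f\|_2(\|v\|_2+\|f\|_2).
\]
Hence $\|x\|_2\le C\|f\|_2$, and Lemma~\ref{volt} applies. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{dilute}.} Let $j^0$ be the evolution without kicks. For $t_*=t_k$ we have
\begin{equation}\label{kick}
j_t(B)=j^0_{t_1}(u_1^*)\cdots j^0_{t_k}(u_k^*)\,j^0_t(B)\,j^0_{t_k}(u_k)\cdots j^0_{t_1}(u_1).
\end{equation}
We may therefore assume that there are no kicks.

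\medskip
{\it Case (N).} Put $|\Phi|_*=\sup_u\|A_u\Phi\|$. Then $|\Psi|_*\le C\sqrt\xi$ and $|Y\Phi|_*\le\|Y\|\,|\Phi|_*$. Equation~(\ref{yf}) with $u=t$ and Lemma~\ref{stab} give $\sup_s\|j_s(A_s)\Phi\|\le C|\Phi|_*$. Using~(\ref{yf}) again we get $|U(t)\Phi|_*\le C|\Phi|_*$.

The operator $U(t)^*$ is the propagator up to time $t$ of the model with data $(-H_{\rm S},-H_1,-D,S_tg)$. For this model $F(E)$ is replaced by $-F(-E)^*$, so (N) holds with the interval $[-d_+,-d_-]$. Hence $|U(t)^*\Phi|_*\le C|\Phi|_*$ too. These bounds prove the claim.

\medskip
{\it Case (E).} Here (H1) is not used. Replace $H_1$, also in $L$, by $\min(M,\lfloor MH_1\rfloor/M)$. As $M\to\infty$ the vectors entering $A_t$ converge locally uniformly in $t$, and so $W\Psi$ converges. For fixed $M$ the form-factors generate a finite-dimensional invariant subspace. It is therefore enough to treat $\dim{\cal H}<\infty$, with constants that depend on $H_1$ and $g$ only through an upper bound on $\|e^{\beta H_1/2}g\|$.

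We work in the ordinary Fock space over $\cal H$, with number operator $\cal N$. We write $\mathbf\Gamma$ for second quantization and $\|\cdot\|_q$ for Schatten norms. Let $H$ be the total Hamiltonian and
\[
Z_0=\det(1-\xi e^{-\beta H_1})^{-1},\qquad\rho=Z_0^{-1}\mathbf\Gamma(\xi e^{-\beta H_1}),\qquad\sigma=Z_0^{-1}\xi^{\cal N}e^{-\beta H}.
\]
Then $\|W\Psi\|\le\|W\rho^{1/2}\|_2$. The word is a product of $l$ factors $e^{is_iH}B_ie^{-is_iH}$, where each $B_i$ is a contraction $Y$ or an operator $A(S_ug_j)$.

Let $q>2(l+1)$ be an even integer and put $\theta_i=\frac12-\frac{l+1-i}q$ for $0\le i\le l$. Since $\sigma$ commutes with $H$, H\"older's inequality gives
\begin{equation}\label{hold}
\|W\rho^{1/2}\|_2\le({\rm Tr}\,\sigma)^{\theta_0}\,\|\sigma^{-\theta_l}\rho^{1/2}\|_q\prod_{i=1}^l\|\sigma^{-\theta_{i-1}}B_i\sigma^{\theta_i}\|_q .
\end{equation}
The times $s_i$ no longer appear.

To estimate the factors, fix an orthonormal basis of $\HS$ and the occupation number basis built from eigenvectors of $H_1$. Write $B\prec B'$ if the modulus of each matrix element of $B$ is at most the corresponding element of $B'$. This relation is preserved by products. For even $q$ it implies $\|B\|_q\le\|B'\|_q$.

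Let $\eta$ be the vector with components $\sum_j|g_j(k)|$ in the eigenbasis of $H_1$. Let $\mathbb I$ be the matrix in $\HS$ with all entries equal to one. Then
\[
Y\prec\mathbb I,\qquad A(S_ug_j)\prec A(\eta),\qquad H_{\rm S}+H_{\rm int}\prec C\,\mathbb I\otimes(1+A^*(\eta)A(\eta)).
\]
The Lie--Trotter formula in each particle number sector gives, for $|s|\le\beta/2$,
\[
e^{sH}\prec C\,\mathbb I\otimes\mathbf\Gamma(M_s),\qquad M_s=e^{sH_1+|s|v},\qquad v=C|\eta\ra\la\eta| .
\]
For $0\le s\le\beta/2$ we have $\|e^{sH_1}ve^{-sH_1}\|_1\le C$ by (E). The Dyson series then shows that $M_se^{-sH_1}-1$ and $e^{sH_1}M_{-s}-1$ have bounded trace norms.

It follows that $\sigma^{-\theta_{i-1}}Y\sigma^{\theta_i}$ and $\sigma^{-\theta_l}\rho^{1/2}$ are each dominated by an operator
\begin{equation}\label{dom}
CZ_0^{-1/q}\,\mathbb I\otimes\mathbf\Gamma(\xi^{1/q}O),\qquad O=O_1e^{-\beta H_1/q}O_2,\qquad\|O_{1,2}-1\|_1\le C .
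\end{equation}
For an annihilation operator use
\[
A(\eta)\mathbf\Gamma(\xi^{\theta_i}M_{-\beta\theta_i})=\xi^{\theta_i}\,\mathbf\Gamma(\xi^{\theta_i}M_{-\beta\theta_i})A(\eta'),\qquad\eta'=M_{-\beta\theta_i}\eta .
\]
If $\pi'$ is the projection onto $\eta'$, then $\|\mathbf\Gamma(1+\pi')^{-1}A(\eta')\|\le\|\eta'\|\le C$. Absorb $1+\pi'$ into $O_2$. The corresponding factor in~(\ref{hold}) is then at most $C\xi^{\theta_i}$ times the $q$-norm of an operator~(\ref{dom}).

Expanding the product and using $\|e^{-\beta H_1/q}\|\le1$, we get $\|(O^*O)^{q/2}-e^{-\beta H_1}\|_1\le C_1^q$, with $C_1\ge2$ independent of $q$. If $\xi C_1^q\le1/4$, it follows that
\[
\|\mathbf\Gamma(\xi^{1/q}O)\|_q^q=\det\bigl(1-\xi(O^*O)^{q/2}\bigr)^{-1}\le2Z_0 .
\]
So~(\ref{dom}) has bounded $q$-norm. The same argument with $q=2$ bounds ${\rm Tr}\,\sigma=\|\sigma^{1/2}\|_2^2$.

Finally choose the largest even $q$ with $\xi C_1^q\le1/4$. Then $q$ is of order $\log(1/\xi)$. Hence $q>2(l+1)$ for small $\xi$, and $\xi^{\theta_i}\le C\sqrt\xi$. Now~(\ref{hold}) proves the theorem. $\Box$

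\medskip
As a consequence, observables of the test particle vary slowly apart from the free rotation. Put
\[
\Delta_Y(t,s)=j_s(Y)-j_t(Y(s-t)),\qquad s\le t .
\]
\begin{lemma}\label{slow}
Let $W,W'$ be words of degrees $k,k'$, with $k=k'=0$ in case (N). If $\|Y\|\le1$ and $(s,t]$ contains no kick, then
\begin{align*}
|\la W'\Psi,\Delta_Y(t,s)W\Psi\ra|&\le C(t-s)\,\xi^{1+(k+k')/2},\\
\|\Delta_Y(t,s)W\Psi\|^2&\le C(t-s)\,\xi^{1+k}.
\end{align*}
\end{lemma}
{\bf Proof.} We have $\Delta_Y(t,s)=-\int_s^tj_v(A_v^*\,i[D,Y(s-v)]A_v)\,dv$. Move $j_v(A_v^*)$ to the left vector and apply Theorem~\ref{dilute} to both vectors. This gives the first bound. The second follows from it, because $\Delta_Y(t,s)W$ is a difference of two words of degree $k$. $\Box$

\section{FACTORIZATION PROPERTY OF THE INTERACTING FIELD}

In this section we compute, to first order in $\xi$ and uniformly in time, the expectations which enter the Heisenberg equation. We begin with the free field. Let $\mathfrak A$ be the von Neumann algebra generated by all $j_t(Y)$, $Y\in B(\HS)$.

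\begin{lemma}\label{fact}
For every $B\in\mathfrak A$,
\[
\bigl|\la A(f)\Psi,BA(f')\Psi\ra-\xi\la f',Lf\ra\la\Psi,B\Psi\ra\bigr|\le C\xi^2\|B\|\,\|f\|\,\|f'\| .
\]
\end{lemma}
{\bf Proof.} Put $\tilde A(f)=a_2(\overline{\sqrt nf})+a_1^*(\sqrt{\xi Ln}\,f)$. These operators and their adjoints commute with $A$ and $A^*$, and hence with $U(t)$. Moreover $A(f)\Psi=\tilde A^*(f)\Psi$ and $[\tilde A(f),\tilde A^*(f')]=\xi\la f',Lf\ra$. So for a word $B$ of degree zero
\[
\la A(f)\Psi,BA(f')\Psi\ra=\xi\la f',Lf\ra\la\Psi,B\Psi\ra+\la\tilde A(f')\Psi,B\tilde A(f)\Psi\ra .
\]
This identity extends to $\mathfrak A$ by linearity and weak continuity. It remains to note that $\|\tilde A(f)\Psi\|\le C\xi\|f\|$. $\Box$

\medskip
Since $g^*(1-\Pi)=(1-G(0)\Lambda)g^*$, the column
\[
x(t)=j_t\bigl((1-G(0)\Lambda)A_t\bigr)\Psi
\]
describes the interacting field with the one-particle bound states removed.

\begin{theorem}\label{int}
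For $Z\in B(\HS\otimes\mathbb C^r)$ with $\|Z\|\le1$ and all $t\ge0$,
\[
\bigl|\la x(t),j_t(Z)x(t)\ra-\xi\la\Psi,j_t(\la Z\ra_L)\Psi\ra\bigr|\le C\xi^2+C\xi w(t-t_*).
\]
\end{theorem}
{\bf Proof.} {\it Step 1: an equation for $x$.} Between kicks, the identity $[h,\Pi]=0$ gives
\[
\frac d{ds}\,j_s\bigl(A_t-G(t-s)\Lambda A_s\bigr)\Psi=-iG(t-s)j_s(D)x(s)-G(t-s)z(s),
\]
where
\[
z_a(s)=\sum_{b,c,e}j_s\bigl(i[D_{ce},\Lambda_{ab}]A^*_{s,c}A_{s,e}A_{s,b}\bigr)\Psi .
\]
Indeed, the part linear in the field has the one-particle coefficient
\[
-ig^*S_{s-t}\bigl([h_0,\Pi]+(1-\Pi)V\bigr)S_{-s}=-ig^*S_{s-t}V(1-\Pi)S_{-s}.
\]
The differentiation is allowed because $g_j\in{\rm Dom}\,H_1$ in case (E) and $\Lambda=0$ in case (N). Also $j_s(\Lambda)x(s)=0$, so $D$ may be replaced by $\tilde D$. Integration gives
\begin{equation}\label{xeq}
x(t)=f(t)-i\int_0^tG(t-s)j_s(\tilde D)x(s)\,ds,\qquad f=f_0+f_1+f_2 .
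\end{equation}
Here $f_0(t)=A_t\Psi$ and $f_2(t)=-\int_0^tG(t-s)z(s)\,ds$. The term $f_1$ collects the initial value and the jumps of $-G(t-s)j_s(\Lambda A_s)\Psi$. By Theorem~\ref{dilute},
\begin{equation}\label{f1}
\|f_1(t)\|\le C\sqrt\xi\sum_{t_k\le t}w(t-t_k).
\end{equation}

In case (N), $f_1=f_2=0$. In case (E), call a family of vectors $\Phi$ {\it negligible} if $\|\Phi\|\le C\xi$ and $|\la W\Psi,\Phi\ra|\le C\xi^2$ for words $W$ of degree one and bounded length. This property is preserved by words of degree zero and by integration with integrable weights. The components of $z(s)$ are negligible by Theorem~\ref{dilute}. For the norm use $\|A^*(f)\Phi\|\le\|A(f)\Phi\|+\|f\|\|\Phi\|$, and in the scalar product move $A^*$ to the left. Hence $f_2$ is negligible.

Let $\Delta(t,s)=j_s(\tilde D)-j_t(\tilde D(s-t))$. Introduce the Volterra operators with kernels
\[
K_0(t,u)=j_t(\kappa(t-u)),\qquad\Xi(t,s)=j_t(\ell(t-s))\Delta(t,s).
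\]
Applying $1+K_0$ to~(\ref{xeq}) and using~(\ref{ell}), we obtain the exact identity
\begin{equation}\label{frozen}
x=(1+K_0)f+\Xi x .
\end{equation}

{\it Step 2: normal ordering.} We show that
\begin{equation}\label{dec}
x=(1+K_0+K_1)f_0+r_1+r_2,\qquad\|r_1(t)\|\le C\sqrt\xi\,w(t-t_*).
\end{equation}
Here $r_2$ is negligible in case (E) and zero in case (N). The kernel $K_1$ has entries in $\mathfrak A$ and satisfies $\|K_1(t,u)\|\le Cw(\tau)$, where $\tau=t-u$. For $u\ge t_*$ and $\|Y\|\le1$ its entries also satisfy
\begin{equation}\label{K1}
\|K_1(t,u)\Psi\|\le Cw(\tau)\sqrt{\xi\tau},\qquad|\la j_t(Y)\Psi,K_1(t,u)\Psi\ra|\le Cw(\tau)\,\xi\tau .
\end{equation}

In case (E) choose an integer $M$ with $(M-m)(p-1)>1$ and iterate~(\ref{frozen}) $M$ times. This gives~(\ref{dec}) with
\begin{gather*}
K_1=\sum_{k=1}^{M-1}\Xi^k(1+K_0),\qquad r_1=(1+K_0+K_1)f_1,\\
r_2=(1+K_0+K_1)f_2+\Xi^Mx .
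\end{gather*}
The norm bounds on $K_1$ and $r_1$ follow from $w*w\le Cw$ and~(\ref{f1}). Each term of $K_1(t,u)$ contains a factor $\Delta(t,s)$ with $s\ge u$, so~(\ref{K1}) follows from Lemma~\ref{slow}.

It remains to show that $\Xi^Mx$ is negligible. Its integrand contains $M$ factors $\Delta$ on consecutive intervals of lengths $\tau_1,\dots,\tau_M$, and carries the weight $\prod w(\tau_i)$. At least $M-m$ of these intervals contain no kick. The shortest of them has length at most $\prod_i(1+\tau_i)^{1/(M-m)}$. Apply Lemma~\ref{slow}, with $k=k'=1$, to the corresponding factor, and expand the others as differences of words. The function $w(\tau)(1+\tau)^{1/(M-m)}$ is integrable, so both required bounds follow.

In case (N), Lemma~\ref{stab} with $B(s)=j_s(D)$ gives $x=(1+K)f_0$. The entries of $K$ lie in $\mathfrak A$ by the Neumann series. Put $K_1=K-K_0$ and $r_1=r_2=0$.

For fixed $t$, let $K^t$ be the kernel of Lemma~\ref{stab} for $B(s)=j_t(D(s-t))$. Then $K^t(t,u)=K_0(t,u)$, and the entries of $K^t(s,u)$ have the form $j_t(Y)$ with $\|Y\|\le Cw(s-u)$. Let $\hat G$ be the Volterra operator with kernel $-iG$. The resolvent identity on $[0,t]$ reads
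\[
K-K^t=(1+K)\hat G\,\Delta(t,\cdot)\,(1+K^t),
\]
where $\Delta(t,\cdot)$ acts by multiplication. The kernel of $(1+K)\hat G$ is $O(w)$, so Lemma~\ref{slow} gives the first bound in~(\ref{K1}).

Identity~(\ref{frozen}) holds for the solution of~(\ref{xeq}) with any source $f$. Hence
\[
K_1=\Xi(1+K_0)+\Xi K_1 .
\]
The first term satisfies the second bound in~(\ref{K1}) by Lemma~\ref{slow}. For the last term we use, entrywise,
\[
\|\Xi(t,s)^*j_t(Y)\Psi\|\,\|K_1(s,u)\Psi\|\le Cw(t-s)w(s-u)\,\xi\tau
\]
and integrate over $s$. This completes Step~2.

\medskip
{\it Step 3: factorization.} Put $x_1=(1+K_0+K_1)f_0$, so that $\|x_1(t)\|\le C\sqrt\xi$. In case (E), $x_1(t)$ is an integral of words of degree one, applied to $\Psi$, with bounded total weight. By~(\ref{dec}) we may therefore replace $x$ by $x_1$ in both cases, with an error $O(\xi^2+\xi w(t-t_*))$.

Let $\hat K(t,u)=\delta_+(u-t)+K_0(t,u)+K_1(t,u)$, where $\delta_+$ has its full mass at the endpoint $u=t$. By Lemma~\ref{fact}, $\la x_1(t),j_t(Z)x_1(t)\ra$ equals
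\[
\xi\int_0^t\!\!\int_0^t\bigl\la\Psi,\tr\bigl(G_L(u'-u)\hat K(t,u)^*j_t(Z)\hat K(t,u')\bigr)\Psi\bigr\ra\,du\,du'+O(\xi^2).
\]
Write $\tau=t-u$ and $\tau'=t-u'$. Integration over one of these variables, with the factor $G_L$, produces a second factor $w$ in the other. So the region $\max(\tau,\tau')>t-t_*$ contributes at most
\[
C\xi\int_{t-t_*}^\infty w(\tau)^2d\tau\le C\xi w(t-t_*).
\]
In the remaining region we use~(\ref{K1}) and $2\sqrt{\tau\tau'}\le\tau+\tau'$. The terms with one or two factors $K_1$ contribute at most
\[
C\xi^2\int_0^\infty\tau w(\tau)^2d\tau=O(\xi^2),
\]
since $p>1$. In the term without $K_1$ we extend the integration to all $\tau,\tau'\ge0$, again with an error $O(\xi w(t-t_*))$. Since $G_L(\tau-\tau')=\int e^{-i(\tau-\tau')E}J_L(E)\,dE$, the result is $\xi\la\Psi,j_t(\la Z\ra_L)\Psi\ra$. $\Box$

\section{THE MASTER EQUATION AND THE TIME-ORDERED CORRELATORS}

{\bf Proof of Theorem~\ref{main}.} We first correct the observable for the bound states. The operator $X'=(1-\Pi)X(1-\Pi)-X$ equals $gZ_Xg^*$, where
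\[
Z_X=-\Lambda X-X\Lambda+\Lambda G(0)X\Lambda .
\]
Put $\mu_t(X)=\la\Psi,j_t(X+A_t^*Z_XA_t)\Psi\ra$. By Theorem~\ref{dilute}, $\mu_t(X)=\la\Psi,j_t(X)\Psi\ra+O(\xi\|X\|)$. Since $[h,\Pi]=0$,
\[
i[V,X]+i[h,X']=(\cL_{\rm S}X)'+(1-\Pi)\,i[V,X]\,(1-\Pi).
\]
Hence, between kicks,
\begin{align*}
\frac d{dt}\mu_t(X)={}&\mu_t(\cL_{\rm S}X)+\la x(t),j_t(i[D,X])x(t)\ra\\
&+\sum_{a,b,c,e}\bigl\la\Psi,j_t\bigl(i[D_{ab},(Z_X)_{ce}]A^*_{t,a}A^*_{t,c}A_{t,b}A_{t,e}\bigr)\Psi\bigr\ra .
\end{align*}
The last sum vanishes in case (N). In case (E) it is $O(\xi^2\|X\|)$ by Theorem~\ref{dilute}. Theorem~\ref{int} now gives
\[
\frac d{dt}\mu_t=\mu_t\circ(\cL_{\rm S}+\xi{\cal M})+O(\xi^2+\xi w(t-t_*)).
\]
By Lemma~\ref{lgen}, $\nu_t=\mu_t\circ(1-\xi\Theta)$ satisfies the same equation with $\cL$ in place of $\cal M$. Integrating the derivative of $s\mapsto\nu_s(T_{t-s}X)$ over $[t_*,t]$, we obtain
\begin{equation}\label{step}
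\bigl|\la\Psi,\bigl(j_t(X)-j_{t_*}(T_{t-t_*}X)\bigr)\Psi\ra\bigr|\le C\xi\|X\|+C\xi^2\int_0^{t-t_*}\|T_sX\|\,ds .
\end{equation}
Without kicks this is (i), because the norm of a matrix is at most twice its numerical radius.

For (ii) we may assume by continuity that $0<t_1<\dots<t_m$. We may also assume that $X_k,Y_k$ are unitary, since every contraction in $\HS$ is the mean of two unitaries. Replace $\HS$ by $\HS\otimes\mathbb C^2$, with $H_{\rm S}$ and $D$ acting trivially on $\mathbb C^2$. The hypotheses are unchanged. Take the kicks
\[
u_k=X_k^*\otimes|0\ra\la0|+Y_k\otimes|1\ra\la1| .
\]
By~(\ref{kick}), the partial expectation of $j_{t_m}(1\otimes|0\ra\la1|)$ is the tensor product of~(\ref{corr}) with $|0\ra\la1|$. Use $j_{t_k}(X)=j_{t_k-0}(u_k^*Xu_k)$ and~(\ref{step}) alternately, starting from the last interval. This yields~(\ref{reg}) with an error $C_m(\xi+\xi^2t_m)$.

Suppose that $\cL$ is relaxing. Every observable $X$ in $\HS\otimes\mathbb C^2$ is then the sum of an operator acting only in $\mathbb C^2$ and of an operator $X''$ with $\|T_sX''\|\le Ce^{-c\xi s}\|X\|$. For the first summand the left side of~(\ref{step}) is zero. For the second the right side is $O(\xi\|X\|)$. So each of the $m$ steps costs $O(\xi)$, whatever its length. $\Box$

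\section{OPTIMALITY OF THE ERROR AND A COUNTEREXAMPLE}

In this section there are no kicks, and ${\cal E}_t(X)=\varphi(j_t(X))$. We first show that no other generator improves the order of the error in~(\ref{intro}).

\begin{theorem}
Under the hypotheses of Theorem~\ref{main}, let $\cL$ be relaxing and $\dim\HS\ge2$. There is $c>0$ such that, for all small $\xi$ and every linear map $\cal A$ in $B(\HS)$,
\[
\sup_{t\ge0}\|{\cal E}_t-e^{t\cal A}\|\ge c\,\xi .
\]
\end{theorem}
{\bf Proof.} Let $t\le1$. By~(\ref{yf}) and Theorem~\ref{dilute}, $j_t(A_t)\Psi=A_t\Psi+O(t\sqrt\xi)$. The Heisenberg equation and Lemma~\ref{fact} then give
\[
{\cal E}_t=e^{t{\cal B}_\xi}+O(\xi t^2+\xi^2t),\qquad{\cal B}_\xi=i[H_{\rm S}+\xi\tr(G_L(0)D),\,\cdot\,].
\]
Suppose that $\sup_t\|{\cal E}_t-e^{t{\cal A}_\xi}\|=o(\xi)$ along a sequence $\xi\to0$. On a fixed short interval both $e^{t{\cal A}_\xi}$ and $e^{t{\cal B}_\xi}$ stay within $1/2$ of the identity. There the logarithmic series recovers the generators and is Lipschitz. So $\|{\cal A}_\xi-{\cal B}_\xi\|\le C\xi t+o(\xi)/t$ for every small $t>0$, and hence ${\cal A}_\xi-{\cal B}_\xi=o(\xi)$.

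The maps $e^{t{\cal B}_\xi}$ are isometries, so $e^{\tau{\cal A}_\xi/\xi}-e^{\tau{\cal B}_\xi/\xi}\to0$ for each $\tau$. Theorem~\ref{main} now implies $\|e^{\tau\cL}X\|=\|X\|$ for all $X$ and $\tau$. This contradicts relaxation. $\Box$

\medskip
Next we show that the alternative ``(E) or (N)'' cannot be omitted. In the example a single gas particle cannot be bound, but a pair is eventually captured.

\begin{theorem}
There is a two-level model which satisfies (H1) with exponential decay, has $1-DR(E)$ invertible for all real $E$, and has a relaxing generator $\cL$, such that
\[
\sup_{t\ge0}\|{\cal E}_t-T_t\|\ge\tfrac12\qquad\text{for every }\xi\in(0,1).
\]
\end{theorem}
{\bf Proof.} {\it The model.} Let ${\cal H}=L^2(\mathbb R)\otimes\mathbb C^3$ and $H_1=k$, and let $L$ be the projection onto the first component. Take
\[
g_a=\frac{e_1}{\sqrt\pi(k+i)},\quad g_b=\frac{e_2}{\sqrt\pi(k+i)},\quad g_c=\frac{e_3}{\sqrt\pi(k^2+ik-1)},\quad g_{c'}=kg_c .
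\]
Then $G(t)=e^{-it(M-i\eta)}$ for $t\ge0$, where $M=|c\ra\la c'|+|c'\ra\la c|$ and $\eta=1-|c\ra\la c|$. In particular the form-factors are orthonormal. Denote their annihilation operators by $a,b,c,c'$.

Let $\HS=\mathbb C^2$, $\chi=|0\ra\la0|=(1+\sigma_z)/2$ and $H_{\rm S}=2\sigma_x$. Put $Y=\chi c+|0\ra\la1|b$ and
\[
H_{\rm int}=-\sigma_xc^*c+a^*Y+Y^*a-c^*c'-c'^*c .
\]

{\it The one-particle problem.} Here $R(E)=(E-H_{\rm S}-M+i\eta)^{-1}$. If $1-DR(E)$ is singular, then $(H_{\rm S}+M+D-i\eta)v=Ev$ for some $v\ne0$. Taking imaginary parts gives $\eta v=0$, so $v=\psi\otimes|c\ra$. The equation then says that $\chi\psi=0$ and $\sigma_x\psi=E\psi$, which is impossible.

As $E\to\infty$, $\sum_\alpha{\sf t}_\alpha(E)\to D$. The entry $D_{ba}=|1\ra\la0|$ has nonzero matrix elements between the two eigenvectors of $\sigma_x$. So both transition rates in~(\ref{gen}) are positive, and $\cL$ is relaxing. Its stationary state commutes with $\sigma_x$, and therefore $T_t(\chi)\to\frac12$. It suffices to show that the time average of ${\cal E}_t(\chi)$ is zero.

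\medskip
{\it The exact dynamics.} The function $G$ is a semigroup for positive times, and $L$ is a scalar on each component. Hence for $s\ge0$ the field $A_{t+s}-G(s)A_t$ commutes with, and is independent of, all $A_u,A_u^*$ with $u\le t$. It is thus independent of $U(t)$. As in the pseudomode construction~\cite{G}, the test particle and the four modes therefore obey an exact Lindblad equation.

The free coupling $M$ cancels the last two terms of $H_{\rm int}$, so $c'$ decouples. The remaining generator is
\[
{\cal G}(O)=i[H',O]+\sum_l(2l^*Ol-l^*lO-Ol^*l),\qquad H'=\sigma_x(2-c^*c)+a^*Y+Y^*a .
\]
Here $l$ runs over $\sqrt{1+\nu}\,a$, $\sqrt\nu\,a^*$ and $b$, with $\nu=\xi/(1-\xi)$.

Let $N=a^*a+b^*b+c^*c$ and $I=i(a^*c-c^*a)+\sigma_y/2$. We have ${\cal G}(N)=2\nu-2a^*a-2b^*b$. In ${\cal G}(I)$ the coefficient of $c^*c$ is $-2\chi+\sigma_z=-1$. Every other term is either bounded, or quadratic with a factor from the modes $a,b$. Hence
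\[
{\cal G}(I)\le-\tfrac12c^*c+C(1+a^*a+b^*b).
\]
For large $C'$ the operator $C'N+I$ is bounded below and ${\cal G}(C'N+I)\le C''-N/2$. So the time averages of the expectation of $N$ are bounded, and the time averages of the density matrix are precompact in trace norm.

Let $\rho_\infty$ be a limit point. Between finite-particle vectors it satisfies
\begin{equation}\label{stat}
K\rho_\infty+\rho_\infty K^*+2\sum_ll\rho_\infty l^*=0,\qquad K=-iH'-\sum_ll^*l .
\end{equation}
Let $\cal K$ be the space of finite-particle vectors annihilated by $\rho_\infty$. For $\phi\in\cal K$, the diagonal element of~(\ref{stat}) gives $l^*\phi\in\cal K$, and the other elements then give $K^*\phi\in\cal K$. Since $\cal K$ is invariant under $a$ and $a^*$, it is the tensor product of the finite-particle space of the mode $a$ with a space ${\cal K}'$. Separating the occupation numbers of $a$ in $K^*\phi$, we see that ${\cal K}'$ is invariant under
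\[
b^*,\qquad Y,\qquad Y^*,\qquad K'=i\sigma_x(2-c^*c)-b^*b .
\]

Denote the basis vectors by $|s;n_b,n_c\ra$. The projection $P=1_a\otimes|1;0,2\ra\la1;0,2|$ satisfies $H'P=0$, so ${\cal G}(P)=2b^*Pb$. This bounded positive operator has zero time average, and thus $|1;1,2\ra\in{\cal K}'$. Applying $Y$ repeatedly gives $|0;0,k\ra\in{\cal K}'$ for $k=2,1,0$.

Whenever $|0;0,k\ra\in{\cal K}'$, also $|1;1,k\ra\in{\cal K}'$. This is already known for $k=2$, and otherwise we apply $b^*K'$. Since
\[
Y^*|0;0,k\ra=\sqrt{k+1}\,|0;0,k+1\ra+|1;1,k\ra ,
\]
induction shows that all $|0;0,k\ra$ belong to ${\cal K}'$. Applying $b^*$ gives all $|0;n_b,n_c\ra$. Hence ${\rm Tr}(\rho_\infty\chi)=0$ for every limit point, which proves the theorem. $\Box$

\section{CONCLUSIONS}

For an equilibrium gas, and for a general quasifree state with a non-binding interaction, the low density description of the test particle is accurate for all $t\ll\xi^{-2}$. If the limiting semigroup is relaxing, it is accurate for all times, and the error is exactly of order $\xi$. Outside these two cases, capture of several particles can change the final state by an amount of order one.

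The estimates concern observables of the test particle and the expectation of the evolution operator, for interactions of finite rank. Observables of the outgoing gas are not treated. The high energy decay of the form-factors in (E) is needed for our proof of Theorem~\ref{dilute}, and we do not know whether it can be removed.

\section{APPENDIX: VOLTERRA EQUATIONS}

The following statement is a causal version of the Wiener-type lemmas of~\cite{JS}.

\begin{lemma}\label{volt}
Consider equation~(\ref{V}) on $[0,T]$ in a Hilbert space, with operator functions satisfying $\|G(t)\|\le C_0w(t)$ and $\|B(s)\|\le C_0$. Suppose that $\|x\|_2\le C_0\|f\|_2$ for every $f\in L^2$. Then the resolvent kernel satisfies $\|K(t,u)\|\le Cw(t-u)$, where $C$ depends only on $C_0$ and $p$.
\end{lemma}
{\bf Proof.} The kernel exists by the Neumann series. Fix $u$ and a unit vector $\phi$. The function $x(t)=K(t,u)\phi$, extended by zero to $t<u$, solves~(\ref{V}) with $f(t)=-iG(t-u)B(u)\phi\,1_{t\ge u}$.

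For $\lambda\ge1$ let $I_k=u+[k\lambda,(k+1)\lambda)$, and let $x_k$ be the $L^2$ norm of $x$ on $I_k\cap[0,T]$. Choose $0\le\chi_k\le1$ equal to one on $I_k$, vanishing outside $I_{k-1}\cup I_k\cup I_{k+1}$, with Lipschitz constant $1/\lambda$. Then $\chi_kx$ solves~(\ref{V}) with the source
\[
\chi_k(t)f(t)-i\int_0^t(\chi_k(t)-\chi_k(s))G(t-s)B(s)x(s)\,ds .
\]
Restrict the integral operator to $s\in I_j$ and apply Schur's test. For $|k-j|\le2$ its norm is at most $C\int\min(1,|\tau|/\lambda)w(\tau)\,d\tau$. For $|k-j|\ge3$ its norm is at most $C\lambda^{1-p}w(k-j)$. Hence
\[
x_k\le C_\lambda w(k)+\epsilon(\lambda)\sum_jw(k-j)x_j,\qquad\epsilon(\lambda)\to0\quad(\lambda\to\infty).
\]
Only finitely many $x_k$ are nonzero, and $\sum_jw(k-j)w(j)\le Cw(k)$. For a fixed large $\lambda$ this gives $\sup_kx_k/w(k)\le C$. Inserting this bound in the right side of~(\ref{V}) gives $\|x(t)\|\le Cw(t-u)$. $\Box$

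\end{document}
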